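# Safety Verification of Parameterized Higher-Order Shared-Memory Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza, Ganty and Majumdar proved that safety is PSPACE-complete for networks in which a pushdown leader and any number of pushdown contributors share a register without locks. We extend their classification to higher-order pushdown processes. With stacks of order two, the problem is co-3-NEXPTIME-complete. We find the exact complexity for every pair of orders in which one side has order at most one, and for leaders of order two with contributors of every order except four. For leaders of order $m\ge1$ and contributors of order two, we prove co-$(2m-1)$-NEXPTIME-hardness. The same construction shows that upward closures of indexed languages require automata of non-elementary size.

## 1 Introduction

A *non-atomic network* has one leader and an unknown number of identical contributors. They communicate by reading and writing a register with finitely many values, and no process can lock it. Hague [9] showed that safety is decidable when all processes are pushdown machines. Esparza, Ganty and Majumdar [7] proved that this problem is PSPACE-complete, and coNP-complete if either side is finite-state.

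We study processes with higher-order stacks, a standard model of programs that pass procedures as arguments. Safety remains decidable for them, but to our knowledge no completeness result was known beyond order one. Let $m$ be the order of the leader and $n$ that of the contributors. We determine the complexity whenever $m\le2$ or $n\le1$, except for the pair $(2,4)$, which we settle for fixed register domains. For $m\ge3$ and $n\ge2$ we obtain only a lower bound.

For a single machine, passing from order one to order two raises the complexity of reachability from P to EXPTIME. For networks, it raises the complexity of safety from PSPACE to co-3-NEXPTIME. The cause is that a leader can force a contributor of order two to keep a huge, correctly addressed table on its stack, although the contributor can miss messages and cannot check the table by itself. In contrast, if one side has order at most one and the other has order at least three, the network is no harder to verify than the higher-order machine alone.

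*Related Works.* La Torre, Muscholl and Walukiewicz [12] proved decidability for leaders with computable downward closures, which by [10] include higher-order pushdown machines. Muscholl, Seidl and Walukiewicz [14] removed that hypothesis. For orders at most one, liveness is treated in [4,8] and fine-grained complexity in [2].

The closest quantitative work is by Mandel, Mascle and Zetzsche [13], who compute downward closures of indexed (that is, order-two) languages in triply exponential time. We use their theorem. Together with a product construction it gives $(n+2)$-EXPTIME for leaders of order two and $n\ge2$, which we improve for every such $n$. They also prove co-3-NEXPTIME-completeness of inclusion between downward closures. That problem asks whether *every* word of one language embeds in a word of another. Ours asks whether *some* word does, and needs a different reduction.

Our upper bounds refine the NP membership algorithms for fixed higher-order languages [11,6]. Our lower bounds combine Rounds's use of a stack as a table [16], the division of checks between two grammars in [15], and the nested counters of [17,1]. Uezato [18] uses a pigeonhole argument similar to that of our Table Lemma, for unsafe recursion schemes.

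## 2 Formal Model: Higher-Order Non-Atomic Networks

*Preliminaries.* We write $u\preceq v$ if $u$ is a scattered subword of $v$, and $L{\downarrow}$ for the set of subwords of words of $L$. Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The symbol $E_k$ stands for a bound $\exp_k(p(x))$, where $p$ is a polynomial and $x$ is the input size.

*Machines.* A 0-stack is a stack symbol. An $(i+1)$-stack is a nonempty sequence of $i$-stacks, the last being its top. The operations of order 0 are the identity and the replacement of a specified top symbol by another. The operations of order $i\ge1$ are $\mathit{push}_i$, which duplicates the top $(i-1)$-stack, and $\mathit{pop}_i$, which removes it. A pop that would leave an empty sequence is undefined.

An *$n$-PDM* is a nondeterministic finite control with an $n$-stack, initially holding one symbol. Each transition performs an operation of order at most $n$ and is labeled by a letter or by $\varepsilon$. An *$n$-PDA* also has accepting states, and we say that it *outputs* the letters on its transitions. Up to polynomial translations, 0-PDMs and 1-PDMs are the finite-state and pushdown machines of [7].

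*Networks.* Let $\mathcal G$ be a finite set of values containing $\#$. The leader is a machine over the actions $r_d(g),w_d(g)$, and the contributor is a machine over $r_c(g),w_c(g)$, for $g\in\mathcal G$. A *trace* interleaves a run of the leader with finitely many runs of the contributor, so that every read has a preceding write and returns the value of the latest one. The network is *unsafe* if some trace ends with $w_c(\#)$.

For fixed $m$ and $n$, the problem $\mathtt{Safety}(m,n)$ asks whether the network of a given $m$-PDM leader and $n$-PDM contributor is safe. The set $\mathcal G$ is part of the input.

## 3 Subwords and Chains

### 3.1 Subwords

We first express safety in terms of the subword ordering. The next lemma reformulates the first-write and copycat arguments of [7,12] so that orders are visibly preserved.

Let $\tau=g_1\cdots g_d$ be a sequence of distinct values with $g_d=\#$. We define languages $L_\tau$ and $K_{\tau,1},\dots,K_{\tau,d}$ over $\mathcal G\cup\{f_1,\dots,f_d\}$. The letter $g$ represents a write of $g$ by the leader, and $f_i$ represents the first write of $g_i$ by a contributor.

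The automaton for each language simulates one process. It also keeps a phase $i$, initially 0, and a value $h\in\mathcal G\cup\{\bot\}$, initially $\bot$. It may output $f_{i+1}$, which increments the phase and sets $h=\bot$. It may simulate a read of $g$ *directly* if $h=g$. It may do so *indirectly* if $g\in\{g_1,\dots,g_i\}$, which sets $h=\bot$. The remaining rules are as follows.

- The automaton for $L_\tau$ simulates the leader. A write of $g$ outputs $g$ and sets $h=g$. It accepts immediately after outputting $f_d$.
- The automaton for $K_{\tau,j}$ simulates the contributor. At any time it may output any $g\in\mathcal G$ and set $h=g$. It may silently simulate a write of one of $g_1,\dots,g_i$, which sets $h=\bot$. It accepts by simulating $w_c(g_j)$ in phase $j-1$ while outputting $f_j$.

These automata have polynomial size and the same orders as the simulated machines.

**Lemma 1 (Subword Lemma).** *The network is unsafe iff there are $\tau$, a word $v\in L_\tau$, and words $u_j\in K_{\tau,j}$ with $u_j\preceq v$ for all $j$.*

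*Proof.* ($\Rightarrow$) Cut an unsafe trace after its first $w_c(\#)$. Let $\tau$ list the first writes of contributors, and let $v$ record these together with the leader's writes. Simulate a read directly if the latest write is the leader's, and indirectly otherwise. This gives $v\in L_\tau$.

Now follow the contributor that first writes $g_j$, outputting all letters of $v$ up to $f_j$. If it also makes an earlier first write, of $g_i$, simulate that write just after $f_i$. This shows that the prefix of $v$ ending in $f_j$ belongs to $K_{\tau,j}$.

($\Leftarrow$) Fix the $d+1$ accepting runs and embeddings of the $u_j$ into $v$. No run accesses the register before its first output. Between two outputs, the direct reads of a run precede its other register actions, since those set $h=\bot$.

Process the positions of $v$ in order. At each position, first execute the write it represents; for $f_j$, this is the final write of contributor $j$. Then advance each run that outputs this position until just before its next output. Schedule the direct reads of all these runs first, so that they return the correct value.

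It remains to serve the indirect reads. Suppose there are $b$ of them. Replace each contributor by $b+1$ copies that move in lockstep until their final write. One copy of contributor $j$ writes at $f_j$. Every indirect read of $g_j$ comes later, and we let another copy write immediately before it. The result is an unsafe trace. ∎

**Lemma 2.** *Given an $m$-PDA for $L$ and an $n$-PDA for $K$ over an alphabet $A$, one can construct in polynomial time an instance of $\mathtt{Safety}(m,n)$ with $|A|+3$ values that is unsafe iff $K\cap L{\downarrow}\ne\emptyset$.*

*Proof.* Take fresh values $\flat,\dashv,\#$. The leader simulates the automaton for $L$. For each letter $a$ it writes $a$ and then $\flat$, and upon acceptance it writes $\dashv$. The contributor simulates the automaton for $K$ with the corresponding reads, and writes $\#$ after reading $\dashv$.

Until that moment only the leader writes. The reads of $\flat$ force successive letters to come from distinct writes. So a contributor can finish exactly when its word embeds in the leader's accepted word. ∎

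### 3.2 Chains

A *chain* of length $\ell$ over $A$ is a language
$$I=B_0^*\,a_1\,B_1^*\cdots a_\ell\,B_\ell^*,\qquad B_i\subseteq A,\quad a_i\in A\cup\{\varepsilon\}.$$
Its *width* is the number of distinct sets $B_i$. Any finitely many words of $I{\downarrow}$ have a common superword in $I$. Moreover, $I{\downarrow}$ is the union of the chains obtained by erasing some of the $a_i$.

**Lemma 3 (Covering Lemma).** *Let $m\le2$. Given an $m$-PDA for a language $L$ with $\varepsilon\notin L$, a nondeterministic procedure outputs chains contained in $L{\downarrow}$ whose union contains $L$. Its running time is $E_0$, $E_1$ and $E_3$ for $m=0,1,2$, respectively. For $m\le1$ the chains have polynomial width.*

*Proof.* For $m=0$, guess an accepting path through the strongly connected components of the automaton. Let $B_i$ contain the letters inside the $i$-th component, and let the $a_i$ label the connecting transitions.

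For $m=2$, translate the automaton into an indexed grammar by the usual polynomial triple construction. The main theorem of [13] states that an NFA for the downward closure of the language of an indexed grammar is computable in triply exponential time. Apply the case $m=0$ to this NFA.

For $m=1$ we follow [3]. Take a grammar in Chomsky normal form with only productive variables. Let $B_X$ and $B'_X$ collect the letters of $y$ and of $z$, respectively, over all derivations $X\Rightarrow^*yXz$. To produce a chain for $X$, guess a rule. For $X\to a$, return $B_X^*aB_X'^*$. For $X\to YZ$, return $B_X^*I_YI_ZB_X'^*$, computing $I_Y$ and $I_Z$ recursively. No variable may repeat along a branch of the recursion, which gives the time bound.

Iterating the derivations $X\Rightarrow^*yXz$ shows that the chain lies in the downward closure of the language of $X$. To cover the yield of a derivation tree with root $X$, choose the rule used at a lowest occurrence of $X$ and recurse on its subtrees, which do not contain $X$. ∎

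## 4 Complexity of Safety Verification of Higher-Order Networks

The table summarizes Theorems 1–3. Each entry is a completeness result unless it says otherwise. The four entries with $m,n\le1$ are those of [7].

| | $n=0$ | $n=1$ | $n=2$ | $n=3$ | $n\ge4$ |
|---|---|---|---|---|---|
| $m=0$ | coNP | coNP | EXPTIME | 2-EXPTIME | $(n-1)$-EXPTIME |
| $m=1$ | coNP | PSPACE | coNEXPTIME | 2-EXPTIME | $(n-1)$-EXPTIME |
| $m=2$ | EXPTIME | coNEXPTIME | co-3-NEXPTIME | co-3-NEXPTIME | $(n-1)$-EXPTIME if $n\ge5$ |
| $m\ge3$ | $(m-1)$-EXPTIME | $(m-1)$-EXPTIME | co-$(2m-1)$-NEXPTIME-hard | same lower bound | same lower bound |

The remaining problem $\mathtt{Safety}(2,4)$ is co-3-NEXPTIME-hard and in 4-EXPTIME. It is co-3-NEXPTIME-complete for every sufficiently large fixed $\mathcal G$.

### 4.1 Lower Bounds

For $k\ge2$, emptiness of $k$-PDAs is $(k-1)$-EXPTIME-complete [5]. Erase the labels of such an automaton and apply Lemma 2 with $\{\varepsilon\}$ on the other side. This gives hardness for all the deterministic time classes in the table. The other new lower bounds follow from the next two theorems.

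**Theorem 1.** *For every $m\ge1$, $\mathtt{Safety}(m,2)$ is co-$(2m-1)$-NEXPTIME-hard, even for a fixed set $\mathcal G$ depending on $m$.*

The contributor guesses a computation of a Turing machine and pushes it as a list of address–value cells. The leader sends one token per intended cell, and the contributor must consume one token per actual cell. This bounds the length of the list. The leader then asks for every address. If all requests are answered, each address occurs exactly once, so repeated requests get consistent answers. Addresses are themselves tables, checked recursively in the same way. Appendix A gives the proof.

**Theorem 2.** *$\mathtt{Safety}(2,1)$ is coNEXPTIME-hard.*

Here the leader holds the table and the contributor makes the requests. The proof is also in Appendix A.

### 4.2 Upper Bounds

Taking the product of an $n$-PDA with a chain would cost $n-1$ exponentials in the length of the chain. The following proposition, proved in Appendix B, avoids this cost.

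**Proposition 1.** *Fix $n\ge2$. Let $M$ be an $n$-PDA and $I$ a chain over its alphabet, of length $\ell\ge1$ and width $r$.*

1. *For some polynomial $p$, non-emptiness of $L(M)\cap I$ is decidable nondeterministically in time polynomial in $\ell\cdot\exp_{n-1}(p(r|M|))$. The number of guessed bits is polynomial in $\ell\cdot\exp_{n-2}(p(r|M|))$.*
2. *If $n\ge5$ and $\ell$ is at most triply exponential in $|M|$, then it is decidable in deterministic time $(n-1)$-fold exponential in $|M|$.*

**Theorem 3.** *All upper bounds stated above for $\max(m,n)\ge2$ hold.*

*Proof.* We decide unsafety by guessing $\tau$ and checking the condition of Lemma 1. An algorithm that takes time $E_k$ and guesses $E_{k-1}$ bits can be made deterministic in time $E_k$.

*Case $m\ge2$, $n\le1$.* We may take each $u_j$ to be $\preceq$-minimal in $K_{\tau,j}$. It then has an accepting path without repeated states if $n=0$, or a derivation tree without repeated variables on a branch if $n=1$. These have size $E_n$, and we guess them.

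The positions of $v$ used by the embeddings form a common superword $a_1\cdots a_\ell$ of the $u_j$, with $\ell\le\sum_j|u_j|$. Guess this word, and use Proposition 1(1) to check that $L_\tau$ meets $A^*a_1A^*\cdots a_\ell A^*$, where $A$ is the full alphabet. This chain has width one. The algorithm takes time $E_{m-1}$ and guesses $E_{\max(n,m-2)}$ bits. So unsafety is in NEXPTIME for $(2,1)$, and in $(m-1)$-EXPTIME otherwise.

*Case $m\le2$, $n\ge2$.* The condition of Lemma 1 holds iff Lemma 3, applied to $L_\tau$, can output a chain $I$ such that every $K_{\tau,j}$ meets $I{\downarrow}$. In one direction, choose $I$ containing $v$. In the other, the words $u_j\in I{\downarrow}$ have a common superword in $I\subseteq L_\tau{\downarrow}$. So we guess $I$, guess for each $j$ which letters of $I$ to erase, and apply Proposition 1.

For $m\le1$ the width is polynomial. Part 1 gives time $E_{n-1}$ with $E_{\max(m,n-2)}$ guessed bits. So unsafety is in NEXPTIME for $(1,2)$, and in $(n-1)$-EXPTIME otherwise.

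For $m=2$ the length is $E_3$ and the width is at most $2^{|A|}$. For $n\le3$, part 1 gives nondeterministic time $E_3$. For $n=4$ it gives time $E_4$ with $E_3$ guessed bits. If $n=4$ and $\mathcal G$ is fixed, the width is constant and the nondeterministic time is $E_3$. For $n\ge5$, enumerate the chains and use part 2. ∎

## References

1. T. Cachat, I. Walukiewicz. The complexity of games on higher order pushdown automata. arXiv:0705.0262, 2007.
2. P. Chini, R. Meyer, P. Saivasan. Fine-grained complexity of safety verification. arXiv:1802.05559, 2018.
3. B. Courcelle. On constructing obstruction sets of words. Bull. EATCS 44, 1991.
4. A. Durand-Gasselin, J. Esparza, P. Ganty, R. Majumdar. Model checking parameterized asynchronous shared-memory systems. CAV 2015.
5. J. Engelfriet. Iterated stack automata and complexity classes. Inf. Comput. 95(1), 1991.
6. J. Engelfriet, K. Inaba, S. Maneth. Linear-bounded composition of tree-walking tree transducers: linear size increase and complexity. arXiv:1904.09203, 2019.
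7. J. Esparza, P. Ganty, R. Majumdar. Parameterized verification of asynchronous shared-memory systems. CAV 2013; arXiv:1304.1185.
8. M. Fortin, A. Muscholl, I. Walukiewicz. On parametrized verification of asynchronous, shared-memory pushdown systems. arXiv:1606.08707, 2016.
9. M. Hague. Parameterised pushdown systems with non-atomic writes. FSTTCS 2011.
10. M. Hague, J. Kochems, C.-H. L. Ong. Unboundedness and downward closures of higher-order pushdown automata. POPL 2016.
11. K. Inaba, S. Maneth. The complexity of tree transducer output languages. FSTTCS 2008.
12. S. La Torre, A. Muscholl, I. Walukiewicz. Safety of parametrized asynchronous shared-memory systems is almost always decidable. CONCUR 2015.
13. R. Mandel, C. Mascle, G. Zetzsche. The complexity of downward closures of indexed languages. LICS 2026; arXiv:2601.19466.
14. A. Muscholl, H. Seidl, I. Walukiewicz. Reachability for dynamic parametric processes. arXiv:1609.05385, 2016.
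15. M.-J. Nederhof, G. Satta. The language intersection problem for non-recursive context-free grammars. Inf. Comput. 192(2), 2004.
16. W. C. Rounds. Complexity of recognition in intermediate-level languages. SWAT 1973.
17. L. Stockmeyer. The complexity of decision problems in automata theory and logic. PhD thesis, MIT, 1974.
18. Y. Uezato. Unsafe higher-order recursion schemes can generate non-context-sensitive word languages. arXiv:2612.15314, 2026.

## Appendix A: Nondeterministic Time Lower Bounds

Fix an even $N\ge2$ and a finite set $\Delta\supseteq\{0,1\}$. Let $T_j=\exp_j(N)$, and let $Z_j$ be the integers modulo $T_j$. For $j\ge1$, a *$j$-table* is a map $Z_{j-1}\to\Delta$. We identify a number in $Z_j$ with the $j$-table of its bits. A 0-table is an element of $Z_0$.

To *call* a subroutine at order $i$, an automaton annotates its top symbol with a return address, executes $\mathit{push}_i$, and removes the annotation in the copy. The subroutine returns by $\mathit{pop}_i$, which restores the caller's stack.

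*Storing tables.* A *0-block* is a stack symbol $x\in Z_0$, and it *stores* $x$. For $j\ge1$, a *$j$-block* is a sequence of cells $d_1\alpha_1\cdots d_r\alpha_r$, listed from the top of the stack and followed by an end marker. Each value $d_i$ lies in $\Delta$, and each address $\alpha_i$ is a $(j-1)$-block. On the stack, values and end markers are tagged with $j$.

Such a block *stores* the $j$-table $t$ if $r=T_{j-1}$ and, for each $x\in Z_{j-1}$, some cell has value $t(x)$ and an address storing $x$. A block stores at most one table: by induction, distinct $x$ need distinct cells, and these exhaust the block.

Put $e(\gamma)=N$ for a 0-block, and $e(\gamma)=2^r$ for any other block with $r$ cells. If a $j$-block $\gamma$ stores a table, then $e(\gamma)=T_j$.

*The contributor's words.* We use fresh letters $a,b,c$ and separators $\S_j,\dagger_j$ for each level $j$. For a 0-block let $U(x)=\{a^xb^{N-x}\}$, where $0\le x<N$. For a $j$-block $\beta$ as above, let
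$$U(\beta)=\bigcup_{\gamma}\;U(\gamma)\;\S_j\;c^r\;\S_j\;\Bigl(\bigcup_{i=1}^r U(\alpha_i)\dagger_j d_i\dagger_j U(\alpha_i)\,\dagger_j\Bigr)^{e(\gamma)},$$
where $\gamma$ ranges over all $(j-1)$-blocks. We call the $e(\gamma)$ final factors *rounds*.

A 2-PDA of size polynomial in $j+N+|\Delta|$ generates $U(\beta)$ when $\beta$ is on top of its stack. It makes all calls at order two. It pushes an arbitrary $\gamma$ and generates $U(\gamma)$ by a call. In another call it skips $\gamma$ and outputs one $c$ per cell of $\beta$. It then runs the following procedure:

- if a cell of $\gamma$ is on top, pop that cell and call the procedure twice;
- if the end marker of $\gamma$ is on top, pop it, pop down to any cell of $\beta$, and generate a round from that cell.

For $j=1$, the finite control counts the $N$ rounds instead.

*The leader's words.* Let $V_0^\delta(x)=U(x)$ for every $\delta$. For $j\ge1$, write $T=T_{j-1}$ and let $\delta$ be an integer coprime to $T$. Put $x_0=-1$ if $\delta=-1$, and $x_0=0$ otherwise. The numbers $x_i=x_0+i\delta$, for $0\le i<T$, enumerate $Z_{j-1}$. Define
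$$V_j^\delta(t)=V_{j-1}^1(0)\;\S_j\;c^{T}\;\S_j\;V_{j-1}^1(x_0)\prod_{i=0}^{T-1}\bigl(\dagger_j\,t(x_i)\dagger_j P_{j-1}^\delta\bigr),$$
$$P_{j-1}^\delta=\bigcup_{y\in Z_{j-1}}V_{j-1}^{1}(y)\dagger_j V_{j-1}^{-1}(y+\delta).$$
Each occurrence of $P_{j-1}^\delta$ chooses its own $y$, so the leader need not remember the current address.

**Lemma 4 (Table Lemma).** *A $j$-block $\beta$ stores $t$ iff $U(\beta)\cap V_j^\delta(t){\downarrow}\ne\emptyset$.*

*Proof.* We use induction on $j$. For $j=0$, all words have length $N$, so embedding is equality. Let $j\ge1$.

($\Rightarrow$) Choose $\gamma$ storing 0. In round $i$ choose the cell with address $x_i$, and in the $i$-th occurrence of $P^\delta_{j-1}$ choose $y=x_i$. The induction hypothesis gives an embedding factor by factor.

($\Leftarrow$) Let $u\preceq v$ with $u\in U(\beta)$ and $v\in V_j^\delta(t)$. Both words contain $\S_j$ exactly twice, so the embedding respects their three parts. The first part shows, by induction, that $\gamma$ stores 0. Hence there are exactly $T$ rounds. The second part shows $r\le T$.

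Both third parts now contain $\dagger_j$ exactly $3T$ times, so the embedding also respects the factors between these separators. Let $y_i$ be the number chosen in the $i$-th occurrence of $P_{j-1}^\delta$, and let $d\alpha$ be the cell used in round $i$, counting from 0. Comparing the three factors of this round gives three facts:

- $\alpha$ stores $x_0$ if $i=0$, and stores $y_{i-1}+\delta$ otherwise;
- $d=t(x_i)$;
- $\alpha$ stores $y_i$.

Since a block stores at most one table, $y_i=x_i$ for all $i$. So every $x\in Z_{j-1}$ is the address of a cell with value $t(x)$. These cells are distinct, and hence $r=T$. ∎

*Counting.* Fix $m\ge1$. A *test* of an $m$-PDA is a silent subroutine, called at order $m$, that can return iff some property holds. An *$i$-clock of length $T$* is a subroutine with distinguished transitions, called ticks, such that:

- outside its tests it uses only operations of order at most $i$;
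- its tests depend only on the top 1-stack;
- from every stack it has a terminating run, and every terminating run ticks $T$ times and restores the stack.

**Lemma 5.** *There are $(m-1)$-clocks of lengths $T_0,\dots,T_{2m-2}$ and an $m$-clock of length $T_{2m-1}$, all of size polynomial in $N$. Each can signal when half of its ticks have occurred.*

*Proof.* The finite control gives a 0-clock of length $T_0$.

An $i$-clock of length $T$, with $i<m$, gives an $(i+1)$-clock of length $2^T$. Simulate the given clock inside a call at order $i+1$. At each of its ticks, call the rest of the simulation twice at order $i+1$, and then return. When it terminates, tick and return. Every branch of the call tree is a complete run of the given clock, so there are $2^T$ leaves. The midpoint lies between the two outermost recursive calls.

This settles $m=1$. For $m\ge2$ it remains to build 1-clocks of lengths $T_1,\dots,T_m$. We use the counter tests of [1], which we recall in order to track their order. Call a block *sorted* if it stores a table and its cells appear in increasing order of address at every level.

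Suppose sorted $l$-blocks lie on top of the two topmost $(o-1)$-stacks. Their equality can be tested with nested tests and operations of order at most $o+l-1$. For $l=1$, use one test per address: read the value, execute $\mathit{pop}_o$, and compare. For $l>1$, walk through the upper block and start a test at each cell. This test remembers the value, exposes the address, executes $\mathit{push}_{o+1}$ and $\mathit{pop}_o$, and chooses a cell of the other block with the same value. It then compares the two addresses, with parameters $l-1$ and $o+1$.

Sortedness of a 1-block is checked by the finite control. For a $j$-block with $j\ge2$, test that:

- all addresses are sorted and store numbers;
- the first address has only zeros, and exactly the last has only ones;
- each later address is the successor of the preceding one.

For the last condition, walk through the earlier address with the carry in the finite control. At each bit, test that the next address has the required bit at the same position. For $j=2$ the position fits in the finite control. For $j>2$, execute $\mathit{push}_2$, choose a cell of the next address, and compare the positions with $l=j-2$ and $o=2$. These operations have order at most $j-1$, which leaves order $m$ free for calling tests when $j\le m$.

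The clock of length $T_j$ pushes a $j$-block and tests that it is sorted and stores 0. It then alternates ticks and increments. To increment, it pops cells up to and including the first zero, pushes a cell with value one and any number of cells with value zero, and tests sortedness. The new addresses are guessed. If there is no zero, it removes the block and stops. The midpoint is the increment that sets the highest bit. ∎

For $m=2$, counting to $T_3$ was already achieved in [13]. From now on, let $k=2m-1$ and $W=2^{T_{k-1}/2}+1=\sqrt{T_k}+1$. Since $W$ is odd, it is coprime to $T_k$.

**Lemma 6.** *Let $\delta\in\{1,W\}$ and let $R$ be an NFA over $\Delta$. One can construct in time polynomial in $N+|R|$ an $m$-PDA for the union of the languages $V_{k+1}^\delta(t)$ over all $t$ such that $R$ accepts $t(0)\,t(\delta)\cdots t((T_k-1)\delta)$.*

*Proof.* By induction on $j\le k$, we build subroutines for $V_j^1(0)$, $V_j^1(-1)$ and $P_j^{\pm1}$, and for $P_k^W$ when $j=k$. They are always called at order $m$, so they do not disturb a running clock. Level 0 uses only the finite control.

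Let $j\ge1$. The bits of 0 and of $-1$ are constant. So the subroutines for $V_j^1(0)$ and $V_j^1(-1)$ follow the definition, using clocks of length $T_{j-1}$.

For $P_j^{\delta'}$, first generate the part of $V_j^1(y)$ before the product, which does not depend on $y$. Then run an $(m-1)$-clock of length $T_{j-1}$. At tick $i$:

1. guess bit $i$ of $y$ and generate its factor of the product;
2. compute bit $i$ of $y+\delta'$, keeping the carry in the finite control;
3. record that bit on the top symbol, execute $\mathit{push}_m$, and continue the clock on the copy with the record removed.

The bits of $\pm1$ are known, and $W$ has ones exactly at position 0 and at the midpoint. When the clock stops, output $\dagger_{j+1}$ and the initial part of $V_j^{-1}(y+\delta')$. Finally, pop the records, generating one factor for each. They appear with the most significant bit first, as required.

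At level $k+1$, follow the definition with the $m$-clock of length $T_k$. Guess the values of $t$ and run $R$ in the finite control. The number of levels is constant, so the size is polynomial. ∎

*Encoding a computation.* Fix a one-tape nondeterministic Turing machine for a $k$-NEXPTIME-complete language. Its head starts at cell 1 and never moves to the left of that cell, and halting configurations repeat. Given an input, choose an even $N$ of polynomial magnitude such that the input length and the running time are at most $\sqrt{T_k}-3$.

Write the successive configurations as rows of width $W$, marking the head's cell with the state and the chosen transition. Concatenate the rows. Let $t(x)$, for $0\le x<T_k$, record the symbols at positions $x-1,x,x+1$, with a blank at position $-1$. Additionally, *flag* the entries of the first row and *pin* entry $W$. This defines a $(k+1)$-table over a fixed alphabet $\Delta$. Two NFAs of polynomial size check it.

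- $R_1$ reads $t(0)t(1)\cdots$. It checks that adjacent triples overlap correctly and that the flagged entries form a prefix spelling the initial configuration. It also checks that exactly the first unflagged entry is pinned, and that some middle symbol carries an accepting state.
- $R_W$ reads $t(0)t(W)t(2W)\cdots$. It checks that the second entry is pinned. It also checks that the middle symbol of every unflagged entry follows from the preceding triple by the rules of the machine.

If both accept, exactly the first $W$ entries are flagged. So every position $x\ge W$ is checked against position $x-W$, and the steps that wrap around are exempt. By induction the rows form a computation. Their boundaries cause no interference, because the head never visits the first or last cell of a row. There are $\sqrt{T_k}-1$ complete rows, enough for any computation. Hence the input is accepted iff some table satisfies both NFAs.

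*Proof of Theorem 1.* Let $L_1$ and $L_W$ be the languages that Lemma 6 gives for $R_1$ and $R_W$. With a fresh letter $\diamond$, put
$$L=L_1\diamond L_W,\qquad K=\bigcup_\beta U(\beta)\diamond U(\beta),$$
where $\beta$ ranges over the $(k+1)$-blocks. These languages have an $m$-PDA and a 2-PDA of polynomial size, over an alphabet independent of the input.

By the Table Lemma, $K$ meets $L{\downarrow}$ iff some block stores both a table accepted by $R_1$ and a table accepted by $R_W$. These two tables must be equal. So $K$ meets $L{\downarrow}$ iff the input is accepted, and Lemma 2 concludes the proof. ∎

*Proof of Theorem 2.* Use the encoding above with $k=1$. Let $\langle x\rangle$ be the $N$-bit representation of $x\in Z_1$, least significant bit first, and let $\langle x\rangle^R$ be its reversal.

The 2-PDA for $L$ pushes a 2-block and tests that it is sorted, so that it stores a table $t$. It then makes two passes. In each pass it uses a clock to output $T_1$ words $\langle x\rangle^R\,t(x)\,\langle x\rangle$, for arbitrarily chosen cells, followed by $N$ arbitrary bits. Every bit of $x$ is looked up on a copy of the stack.

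The 1-PDA for $K$ makes one pass for $\delta=1$ and one for $\delta=W$. In each it outputs a word
$$0^N\prod_{i=0}^{T_1-1}d_i\,\langle y_i\rangle\,\langle y_i+\delta\rangle^R,$$
where the $y_i$ are arbitrary and $R_\delta$ accepts $d_0d_1\cdots$. It counts with the clock of Lemma 5 for $m=1$.

All words of $K\cup L$ have the same length, so embedding is equality. Equality forces $y_i=i\delta$ and $d_i=t(i\delta)$. Conversely, a table satisfying both NFAs gives a common word. Apply Lemma 2. ∎

The Table Lemma also shows that upward closures of indexed languages can be far larger than the triply exponential downward closures of [13].

**Corollary 1.** *For every $j\ge1$ there is a 2-PDA of size polynomial in $j$ such that every NFA for the set of superwords of its words has more than $\exp_{j-1}(2)$ states.*

*Proof.* Take $N=2$ and $K=\bigcup_\beta U(\beta)$, over all $j$-blocks. Choose $u$ minimal in $K\cap V_j^1(0){\downarrow}$, which is nonempty by Lemma 4. Then $u$ is minimal in $K$, and the proof of Lemma 4 shows that it has $T_{j-1}$ rounds. An accepting run on $u$ of an NFA with at most $|u|$ states contains a loop that reads a letter. Deleting it contradicts minimality. ∎

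## Appendix B: Language-Theoretic Constructions

We prove Proposition 1 by removing one stack order at a time. Summarizing the computation between a push and its pop is standard [5], and the idea of keeping intermediate trees of linear size comes from [11,6]. We keep the chain in such a tree and outside the automaton, so that only the automaton grows exponentially.

*Test automata and patterns.* A *test automaton* of order $n$ has a set $Q$ of states and a subset $Q_t$ of *testable* states, closed under transitions. The set $Q_t$ contains a state $\top$ without outgoing transitions. A transition $(p,T,f,p')$ has a set $T\subseteq Q_t$ of tests and a stack operation $f$.

Steps and success are defined by mutual induction. The transition gives a step $(p,y)\to(p',f(y))$ if every $q\in T$ succeeds on $y$. A state $q$ *succeeds* on $y$ if $(q,y)\to^*(\top,y')$ for some $y'$. We write $Q_p$ for the states reachable from $p$ by following transitions or entering their tests.

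A *pattern* $P$ is a finite rooted tree. Its nodes carry sets of testable states, and its edges carry pairs of states other than $\top$. A *solution* assigns an $n$-stack $y_v$ to each node $v$ so that:

- the root receives the initial stack;
- the states at $v$ succeed on $y_v$;
- $(p,y_u)\to^*(p',y_v)$ for each edge from $u$ to $v$ labeled $(p,p')$.

Let $|P|$ be the number of nodes of $P$, and $\|P\|$ the length of its encoding with states in binary. At order 0, solvability is decidable in polynomial time: compute the steps as a least fixed point, then process the pattern from its leaves.

**Lemma 7 (Order Reduction Lemma).** *Let $\mathcal A$ be a test automaton of order $n\ge1$ with $s$ states, $t$ of them testable, and let $w=\max_p|Q_p\cap Q_t|$. Let $P$ be a pattern. Put $k=1$ if $P$ is a path, and $k=\min(|P|,s^2)$ otherwise.*

*In time $(|\mathcal A|2^ts^k)^{O(1)}$ one can construct a test automaton $\mathcal B$ of order $n-1$ with at most $s^22^w+1$ testable states. A nondeterministic procedure then outputs patterns $P'$ for $\mathcal B$, with $|P'|\le3|P|$, such that $P$ is solvable iff some output is.*

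*Both $\|P'\|$ and the number of guessed bits are polynomial in $\|P\|+t+\log|\mathcal A|$. The procedure takes time polynomial in $\|P\|+|\mathcal A|+|\mathcal B|$.*

*Proof.* Write an $n$-stack as $\sigma x$, where $x$ is its top $(n-1)$-stack and $\sigma$ may be empty. A set $S\subseteq Q_t$ is *valid* for $\sigma$ if all its states succeed on $\sigma$. Only $\emptyset$ is valid for the empty sequence.

We write $\leadsto$ for runs in which the last step is also allowed to empty the stack by $\mathit{pop}_n$. A *return* from $\sigma x$ is such a run that ends the first time it reaches $\sigma$.

*Summary states.* The testable states of $\mathcal B$ are $\top$ and the triples $[S,p,g]$ with $S\subseteq Q_t\cap Q_p$ and $g\in Q_p\cup\{\top\}$. For larger $S$, the notation means $[S\cap Q_p,p,g]$. Put $T_S=\{[S,q,\top]:q\in T\}$.

Each transition $(p,T,f,p')$ of $\mathcal A$ gives the following transitions from $[S,p,g]$, whenever the states involved exist. The operation is the identity unless stated otherwise.

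- (a) If $f$ has order below $n$: test $T_S$, apply $f$, and go to $[S,p',g]$.
- (b) If $f=\mathit{push}_n$: choose $S'\subseteq Q_t\cap Q_{p'}$ and $p''\in Q_{p'}$, test $(T\cup S')_S$ and $[S',p',p'']$, and go to $[S,p'',g]$.
- (c) If $f=\mathit{pop}_n$, and either $g=p'\ne\top$, or $g=\top$ and $p'\in S$: test $T_S$ and go to $\top$.

There is also a transition from $[S,\top,\top]$ to $\top$.

Suppose $S$ is valid for $\sigma$ and $[S,p,g]$ succeeds on $x$. If $g=\top$, then $p$ succeeds on $\sigma x$. Otherwise there is a return from $(p,\sigma x)$ to $(g,\sigma)$. This follows by induction on derivations, since the tests in (b) make $S'$ valid for $\sigma x$.

Conversely, suppose such a return, or the success of a testable $p$, has a derivation of size $h$, counting its tests. Then $[S,p,g]$ succeeds on $x$ for every $S$ containing the testable states that succeed on $\sigma$ with derivations smaller than $h$. This follows by induction on $h$, according to the first step. At a push, let $S'$ consist of the states of $Q_t\cap Q_{p'}$ that succeed on $\sigma x$ with derivations smaller than $h$. Let $p''$ be the state after the matching pop, or $\top$ if there is none. In particular, summaries are exact when $S$ is the largest valid set.

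*Path states.* The other states of $\mathcal B$ are an isolated state $\iota$ and the triples $\langle S,p,\rho\rangle$. Here $S\subseteq Q_t$, and $\rho$ is a set of at most $k$ pairs of states other than $\top$. These triples have transitions as in (a) and (b), leaving $S$ and $\rho$ unchanged. They also have transitions for unmatched pushes:

- (d) If $f=\mathit{push}_n$: go to any $\langle S',p',\rho'\rangle$, testing $(T\cup S')_S$. For each $(q,q')\in\rho'$, also test one state $[S,q,q'']$ with $(q'',q')\in\rho$.

This completes $\mathcal B$ within the stated bounds.

Consider a run from $(\langle S,p,\rho_0\rangle,x)$ to $(\langle S',p',\rho\rangle,x')$, where $\rho_0$ is contained in the identity. By induction on its length, for each $\sigma$ for which $S$ is valid there is a $\sigma'$ for which $S'$ is valid and
$$(p,\sigma x)\to^*(p',\sigma'x'),\qquad (q,\sigma')\leadsto(q',\sigma)\quad\text{for all }(q,q')\in\rho.\tag{1}$$

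*The new pattern.* Guess a tree $P'$ with at most $3|P|$ nodes, and a map $\pi$ from the nodes of $P$ to those of $P'$ that preserves the root. Guess a set $S_z\subseteq Q_t$ for each node $z$, empty at the root. If $v$ carries the tests $T$, put $T_{S_{\pi(v)}}$ on $\pi(v)$.

We label the rest of $P'$ while building an auxiliary graph with vertices $(q,z)$ and $(q,z^-)$. These represent the state $q$ at the stack of $z$, with and without its top $(n-1)$-stack. Each edge from $y$ to $z$ is guessed to be of one of two kinds.

- A *segment* has a label $(\langle S_y,p,\rho_0\rangle,\langle S_z,p',\rho\rangle)$, with $\rho_0$ contained in the identity. It gives the arc $(p,y)\to(p',z)$ and the arcs $(q,z^-)\to(q',y^-)$ for $(q,q')\in\rho$.
- A *push edge* has the label $(\iota,\iota)$ and a chosen transition $(p,T,\mathit{push}_n,p')$. It puts the tests $(T\cup S_z)_{S_y}$ on $y$. It gives the arc $(p,y)\to(p',z)$ and the arcs $(q,z^-)\to(q,y)$ for all $q$.

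Each node $z$ may receive up to $|P|$ further tests $[S_z,q,q']$ with $q'\ne\top$. Each gives an arc $(q,z)\to(q',z^-)$.

Output $P'$ if, for every edge of $P$ from $u$ to $v$ labeled $(p,p')$, the graph has a path from $(p,\pi(u))$ to $(p',\pi(v))$. A state of $\mathcal B$ takes $O(t+k\log s)$ bits, which gives the bounds on the guesses and on $\|P'\|$.

*Soundness.* Let $(x_z)$ solve $P'$. Define sequences $\sigma_z$ from the root downwards. The root receives the empty sequence. Across a segment use (1), and across a push edge put $\sigma_z=\sigma_yx_y$. In the latter case the label forces $x_z=x_y$.

Then each $S_z$ is valid for $\sigma_z$, and every arc represents a run $\leadsto$. A composition of these runs that ends at a nonempty stack never meets the empty one, so it is a run of $\mathcal A$. Hence $v\mapsto\sigma_{\pi(v)}x_{\pi(v)}$ solves $P$.

*Completeness.* Fix a solution of $P$ and a run for each edge. We build a *history tree* whose nodes carry $n$-stacks $\sigma_zx_z$. Each of its edges is a step of order below $n$, a $\mathit{push}_n$ followed by a return, or an unmatched $\mathit{push}_n$. Thus $\sigma_z$ is the stack at the source of the last unmatched push above $z$, and is empty if there is none.

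Start with a root carrying the initial stack, and process the edges of $P$ from the top. For an edge from $u$ to $v$, split its run at the first moment when the number of $(n-1)$-stacks is minimal. The first part is a sequence of returns, leading from the stack of $\pi(u)$ to that of an ancestor $z_0$. If there are no returns, $z_0=\pi(u)$. The second part is a sequence of history edges. Attach it at $z_0$ as a fresh branch, and let $\pi(v)$ be its end.

Retain the root and, for each edge of $P$, the nodes $z_0$ and $\pi(v)$. If there was a return, also retain the child of $z_0$ towards $\pi(u)$. These at most $3|P|$ nodes include all leaves and branching nodes, and they form $P'$. An edge of $P'$ that consists of one unmatched push is a push edge. All other edges are segments, and each lies within a single fresh branch. At every history node $z$, take $S_z$ to be the largest set valid for $\sigma_z$.

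Consider a run with at least one return. For each node $z$ from the retained child of $z_0$ down to $\pi(u)$, it first reaches $\sigma_z$ in some state $q_z$. On a segment starting at $y$, let the relation $\rho$ at $z$ consist of the pairs $(q_z,q_y)$ of all runs whose returns pass over that segment. Since summaries are exact, rules (a), (b) and (d) give a run of $\mathcal B$ along the segment with these relations.

There are at most $\min(|P|,s^2)$ pairs in each relation. If $P$ is a path there is at most one, because a history edge that has been passed over is above no node created later.

Finally, add a test for the first return of each run, and for each further return that starts at the source of a push edge. The stacks $x_z$ solve the resulting pattern. Each run gives the required path in the auxiliary graph, up to $z_0$ and then down its fresh branch. ∎

*Proof of Proposition 1.* Let $\mathcal A_0$ be the disjoint union of the following components, with labels erased:

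- for each distinct set $B$ in the chain, a copy of $M$ restricted to labels in $B\cup\{\varepsilon\}$;
- for each transition of $M$, a two-state component performing just that transition.

Add $\top$ as the only testable state. Guess the transitions that output the nonempty $a_i$, and the states of $M$ at the boundaries between the factors of the chain, from the initial state to an accepting one. This gives a path pattern with at most $2\ell+1$ edges. The intersection is nonempty iff one such pattern is solvable.

Apply Lemma 7 $n$ times, obtaining $\mathcal A_1,\dots,\mathcal A_n$, and solve the final pattern at order 0. All patterns have $O(\ell)$ nodes. Let $t_j$ be the number of testable states of $\mathcal A_j$.

(1) In the first application $t=k=1$, so $|\mathcal A_1|$ is polynomial in $r|M|$. Each later application costs one exponential, since $t\le s$ and $k\le s^2$. Thus $|\mathcal A_j|\le\exp_{j-1}(p(r|M|))$ for a polynomial $p$ and $1\le j\le n$. The number of guessed bits is polynomial in $\ell$ and the sizes of $\mathcal A_0,\dots,\mathcal A_{n-1}$. This gives both bounds.

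(2) Here the bounds $E_j$ refer to $|M|$. The width is at most $E_1$, so $|\mathcal A_1|\le E_1$.

From any one state of $\mathcal A_1$, only $O(|M|^2)$ testable states are reachable. Indeed, the summaries reachable from $[S,p,g]$ concern only the component of $p$ in $\mathcal A_0$, together with $\top$. Those reachable from $\langle S,p,\rho\rangle$ concern at most one more component, since $|\rho|\le1$ and rule (d) requires $q''\in Q_q$. So $w$ is polynomial in the second application, which gives $t_2\le E_1$ and $|\mathcal A_2|\le E_2$.

Using $k\le s^2$ in the next two applications gives
$$t_3\le E_2,\quad|\mathcal A_3|\le E_3,\qquad t_4\le E_3,\quad|\mathcal A_4|\le E_4.$$
From then on we use $k\le|P|\le E_3$, and obtain $t_j,|\mathcal A_j|\le E_{j-1}$ for all $j\ge5$. For $n\ge5$, the algorithm therefore takes time $E_{n-1}$ and guesses $E_{n-2}$ bits. Enumerating the guesses proves the claim. ∎
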